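\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\mr}{\mathbb{R}}
\newcommand{\mc}{\mathbb{C}}
\newcommand{\mh}{\mathbb{H}}
\newcommand{\mo}{\mathbb{O}}
\newcommand{\mk}{\mathbb{K}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\ds}{\mathbin{\dot{+}}}
\newcommand{\qi}{\mathrm{i}}
\newcommand{\qj}{\mathrm{j}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\om}{\omega}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\Tri}{\operatorname{Tri}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\begin{document}

\title[Unbiased bases in quaternionic three-space]{Triality and mutually unbiased bases in quaternionic three-space}
\author{Claude}
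\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the largest number of mutually unbiased bases in $\mh^3$.
A count of dimensions allows seven, and the corresponding bound is attained
in both the complex and the octonionic projective planes. We show that the
true number is four, and that every set of four belongs to one explicit
family with three parameters. The proof uses the splitting of the quaternionic
triality algebra into three commuting ideals, together with the group law of a
plane cubic curve. It requires no machine computation.
\end{abstract}

\maketitle

\section{Introduction}

Two orthonormal bases of $\mk^d$ are \emph{unbiased} if
$|u^\dag v|^2=1/d$ whenever $u$ is in one and $v$ is in the other. The problem
of finding the largest number of pairwise unbiased bases has been studied
mainly for $\mk=\mc$, where it arises in quantum measurement
\cite{WF,MW} and is related to orthogonal decompositions of Lie algebras
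\cite{BSTW}. There the number is at most $d+1$, with equality when $d$ is a prime
power. The case $d=6$ has recently been settled with computer assistance
\cite{OpenAI}.

For $\mk=\mh$ the bound is $2d+1$, and Kantor \cite{Kantor} attained it when $d$
is a power of $2$. The earlier work closest to this paper is that of Chterental and
\DJ okovi\'c \cite{CD}, who discussed the bound, classified the quaternionic
Hadamard matrices of order at most $4$, and gave sets of four unbiased bases
of $\mh^3$. In dimension $3$ the problem also makes sense for the octonions, and
Cohn, Kumar and Minton \cite{CKM} found a complete set of thirteen bases in that
case. Thus $\mh^3$ is the first undecided quaternionic space, and it gives the only
undecided projective plane over a real division algebra. To our knowledge
nothing better than $4\le N\le7$ was known for its maximum $N$, and the
existence of a complete set of seven was open. Here we prove that $N=4$.

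Our starting point is the description of the Jordan algebra $H_3(\mk)$ which
Barton and Sudbery \cite{BS}, following a suggestion of Ramond, used to explain
the symmetry of the magic square. Once a basis is chosen, the off-diagonal
matrices form three copies of $\mk$, and the derivations fixing the basis form
the triality algebra $\Tri\mk$. For the quaternions this algebra is a sum of
three copies of $\so(3)$. Each further basis is then described by three unit
quaternions, one for each summand, and we show that in a set of four bases two
of the three must agree. This leaves no room for a fifth.

Sections~\ref{sec:notation} and~\ref{sec:summary} fix notation and state the
results. Section~\ref{sec:triality} translates the problem by means of
triality, and Section~\ref{sec:prop} proves an identity on which the rest of the
argument depends. Sets of four bases are classified in Section~\ref{sec:four},
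and sets of five are excluded in Section~\ref{sec:five}.

\section{Notation}
\label{sec:notation}

We write quaternions as $z+\qj w$ with $z,w\in\mc=\mr\ds\mr\qi$, where $\ds$ is
the direct sum of vector spaces. Thus $\qj z=\bar z\qj$, and
\begin{equation}
\label{eqn:product}
 \overline{(z+\qj w)}\,(z'+\qj w')=(\bar zz'+\bar ww')+\qj(zw'-wz').
\end{equation}
Scalars act on $\mh^3$ from the right. We put $\om=e^{2\pi\qi/3}$. The entries of a
triple are numbered modulo $3$, triples are multiplied and conjugated entry by
entry, and $\one=(1,1,1)$.

Let $\mk$ be one of $\mr,\mc,\mh,\mo$, of dimension $\nu$. The Jordan algebra
$H_3(\mk)$ of hermitian $3\times3$ matrices has the inner product
$\langle A,B\rangle=\Re\tr(AB)$. A \emph{point} is an idempotent of trace $1$, and a
\emph{frame} is a set of three orthogonal points. For $\mk\ne\mo$ the points
are the matrices $vv^\dag$ with $|v|=1$, so that a frame is an orthonormal basis
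up to order and phases. Two frames are \emph{unbiased} if
$\langle P,Q\rangle=\frac13$ for all $P$ in one and $Q$ in the other. We write
$F_0$ for the frame of diagonal points.

The traceless parts of the points of a frame span a plane, and two frames are
unbiased exactly when their planes are orthogonal. Hence there are at most
$\frac12(3\nu+2)$ mutually unbiased frames.

\section{Unbiased Frames: Summary of Results}
\label{sec:summary}

\begin{theorem}
\label{thm:max}
The largest number of mutually unbiased bases of $\mh^3$ is four.
\end{theorem}

This supplies the missing entry in the following table. The real entry holds
because there is no real Hadamard matrix of order $3$; for the complex and
octonionic entries see \cite{WF} and \cite{CKM}.
\begin{center}
\medskip
\begin{tabular}{|c||c|c|c|c|}
\hline
$\mk$ & $\mr$ & $\mc$ & $\mh$ & $\mo$\\ \hline\hline
Dimension bound & $2$ & $4$ & $7$ & $13$\\ \hline
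Largest number of unbiased frames & $1$ & $4$ & $4$ & $13$\\ \hline
\end{tabular}
\medskip
\end{center}

We deduce Theorem~\ref{thm:max} from a classification of the sets of four.

\begin{theorem}
\label{thm:four}
For real $\theta_1,\theta_2,\theta_3$ put $a_n=\cos\theta_n+\qj\sin\theta_n$.
Then the standard basis and the three bases
\begin{equation}
\label{eqn:family}
 \left\{\tfrac1{\sqrt3}\,(a_n\om^k,\ a_n\om^{2k},\ \om^na_n)^{T}: k=0,1,2\right\}
 \qquad(n=1,2,3)
\end{equation}
are mutually unbiased. Every set of four mutually unbiased frames in
$H_3(\mh)$ is carried to one of these sets by a unitary transformation of $\mh^3$.
\end{theorem}

Sets of four occur already in \cite{CD}. What is new in Theorem~\ref{thm:four}
is its second assertion.

\section{The Triality Description of Unbiased Frames}
\label{sec:triality}

The orthogonal complement of $F_0$ in $H_3(\mk)$ is the space $3\mk$ of
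off-diagonal matrices. We identify such a matrix with the triple $(y_e)$, where
$y_e$ is its entry in position $(e+1,e+2)$. By \cite[Lemma~1 and Theorem~1]{BS},
\[
 \Der H_3(\mk)=\Tri\mk\ds3\mk,\qquad
 \Tri\mh\cong\so(3)\oplus\so(3)\oplus\so(3).
\]
The group corresponding to $\Tri\mh$ consists of the triples $\lambda$ of unit
quaternions. It acts on $\mh^3$ by the matrices $\diag(\lambda_1,\lambda_2,\lambda_3)$,
fixing $F_0$, and on $3\mh$ by $y_e\mapsto\lambda_{e+1}y_e\bar\lambda_{e+2}$. We
call these transformations \emph{trialities}.

For a triple $a$ of unit quaternions, let $F(a)$ be the frame given by the vectors
\[
 \tfrac1{\sqrt3}\,(a_1\om^k,\ a_2\om^{2k},\ a_3)^T\qquad(k=0,1,2).
\]
A triality takes $F(a)$ to $F(\lambda a)$. The plane of $F(a)$ is
\begin{equation}
\label{eqn:plane}
 \{(a_{e+1}\,\zeta\,\bar a_{e+2})_e:\zeta\in\mc\}\subset3\mh .
\end{equation}
The frame is unchanged by each of the substitutions
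\begin{equation}
\label{eqn:gauge}
 a_e\mapsto a_e\mu\quad(\mu\in\mc,\ |\mu|=1),\qquad
 a_e\mapsto a_e\qj,\qquad a_e\mapsto a_e\om^{e}.
\end{equation}

Our first lemma says that the trialities are transitive on the frames unbiased to
$F_0$. It is the classification of Hadamard matrices of order $3$ (compare \cite{CD}).

\begin{lemma}
\label{lemma:normal}
Every frame unbiased to $F_0$ is of the form $F(a)$.
\end{lemma}

\begin{proof}
The basis vectors, multiplied by $\sqrt3$, are the columns of a matrix of unit
quaternions with orthogonal rows and orthogonal columns. Multiplying rows on the
left and columns on the right, we make the last row and the first column equal to
$\one$. The other rows and columns then have sum zero. If $1+u+v=0$ with
$|u|=|v|=1$, then $\Re u=-\frac12$ and $v=\bar u=u^2$. So the columns are
$(u^k,u^{2k},1)^T$ for such a $u$. Finally $u=g\om\bar g$ for some unit
quaternion $g$, so these columns give the frame $F(g,g,g)$.
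\end{proof}

\begin{defn}
For $z\in\mc^3$ let $t(z)$ be the triple with entries $z_{e+1}\bar z_{e+2}$. We
call $z$ \emph{perfect} if the entries of $t(z)$ have sum zero.
\end{defn}

\begin{lemma}
\label{lemma:pair}
Write $\bar aa'=z+\qj w$ with $z,w\in\mc^3$. Then $F(a)$ and $F(a')$ are unbiased
if and only if $z$ and $w$ are both perfect.
\end{lemma}

\begin{proof}
Put $q=\bar aa'$. The inner product of the elements of the two planes
\eqref{eqn:plane} with parameters $\zeta,\zeta'$ is proportional to
\[
 \sum_e\Re(\bar\zeta q_{e+1}\zeta'\bar q_{e+2})
 =\Re\Bigl(\bar\zeta\zeta'\sum_et(z)_e+\bar\zeta\bar\zeta'\sum_et(\bar w)_e\Bigr).
\]
This vanishes identically exactly when both sums are zero.
\end{proof}

\begin{lemma}
\label{lemma:perfect}
Let $z$ be perfect, and put $t=t(z)$.
\begin{enumerate}
\item[(a)] There is $\lambda\in\mc$ with $z_e^3=z_1z_2z_3+\lambda|z_e|^2$ for all $e$.
\item[(b)] The triples $z,\bar z,\one$ are linearly dependent.
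\item[(c)] If one entry of $z$ vanishes, then at least two do.
\item[(d)] If no entry of $z$ vanishes, the following are equivalent:
$|z_e|$ is constant; $t_e=t_3\om^{\pm e}$ for one choice of sign;
$\sum_e\om^{\pm e}t_e=0$ for one choice of sign.
\end{enumerate}
\end{lemma}

\begin{proof}
We may suppose $z\ne0$. Perfection and its conjugate give
$\sum\bar z_ez_{e-1}=\sum\bar z_ez_{e+1}=0$. So the vector product of
$(z_{e-1})$ and $(z_{e+1})$ is a multiple of $\bar z$, that is,
$z_e^2-z_{e+1}z_{e+2}=\lambda\bar z_e$. Multiplying by $z_e$ gives (a).
Part (b) holds because $\det(\one,z,\bar z)=\sum(t_e-\bar t_e)$. If $z_3=0$ then
$\sum t_e=z_1\bar z_2$, which gives (c). For (d), write
$t_e=t_+\om^e+t_-\om^{-e}$. The $|z_e|$ are equal exactly when the $|t_e|$ are,
and this happens exactly when $t_+t_-=0$.
\end{proof}

\section{A Proportionality Property of Four Frames}
\label{sec:prop}

In this section and the next, $F_0,F(a^1),F(a^2),F(a^3)$ are mutually unbiased.
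By Lemma~\ref{lemma:normal} this covers all sets of four frames up to a unitary
transformation. We think of the labels $1,2,3$ as the vertices of a triangle. For
distinct labels $m,n$ write $\bar a^ma^n=z+\qj w$, put $t=t(z)$ and
$s=t(\bar w)$, and define
\[
 x^{mn}=(|z_1|^2,|z_2|^2,|z_3|^2),\qquad \Delta_{mn}=t_1s_2-t_2s_1 .
\]
These are unchanged by trialities. Exchanging $m$ and $n$ replaces $(z,w)$ by
$(\bar z,-w)$, so
\begin{equation}
\label{eqn:reverse}
 x^{nm}=x^{mn},\qquad\Delta_{nm}=\bar t_1s_2-\bar t_2s_1 .
\end{equation}

\begin{lemma}
\label{lemma:prop}
The triples $x^{12}$ and $x^{13}$ are linearly dependent modulo $\mr\one$, and
$\overline{\Delta_{12}}\,\Delta_{13}$ is real. The same holds after any
permutation of the labels.
\end{lemma}

\begin{proof}
After a triality we have $a^1=\one$, $a^2=z+\qj w$ and $a^3=z'+\qj w'$. Primes
will always refer to $a^3$. Write
$a^2_{e+1}\zeta\bar a^2_{e+2}=h_e(\zeta)+\qj b_e(\zeta)$, so that
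\[
 h_e(\zeta)=t_e\zeta+s_e\bar\zeta,\qquad
 b_e(\zeta)=w_{e+1}\bar z_{e+2}\,\zeta-\bar z_{e+1}w_{e+2}\,\bar\zeta .
\]
Lemma~\ref{lemma:pair} gives $\sum h_e=\sum h'_e=0$, and the orthogonality of the
planes of $F(a^2)$ and $F(a^3)$ reads
\begin{equation}
\label{eqn:orth}
 \Re\sum_k\Bigl(\overline{h_k(\zeta)}\,h'_k(\zeta')
 +\overline{b_k(\zeta)}\,b'_k(\zeta')\Bigr)=0 .
\end{equation}

For real-linear maps $f,g:\mc\to\mc$ put $f\wedge g=f(1)g(\qi)-f(\qi)g(1)$. This
operation commutes with conjugation, and
\[
 (p\zeta+q\bar\zeta)\wedge(p'\zeta+q'\bar\zeta)=2\qi\,(qp'-pq').
\]
Let $\Phi_{ke}=b_k\wedge h_e$ and $\Psi_{ke}=b_k\wedge\bar h_e$. Substituting and
using $|z_e|^2+|w_e|^2=1$, we find
\begin{align*}
 \Phi_{k+1,k+1}=\Psi_{k-1,k-1}&=-2\qi\,\bar z_kw_k,\\
 \Phi_{k+1,k+2}=\Psi_{k-1,k-2}&=-2\qi\,
 (\bar z_{k+1}\bar z_{k+2}z_kw_k+w_{k+1}w_{k+2}\bar z_k\bar w_k).
\end{align*}
Since $\sum h_e=0$, it follows that
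\begin{equation}
\label{eqn:reflect}
 \Phi_{k+1,k+l}=\Psi_{k-1,k-l}\qquad\text{for all }k,l.
\end{equation}

Let $N$ be an antihermitian circulant $3\times3$ complex matrix. Pair the bilinear
form \eqref{eqn:orth} with the form
$\Re\sum_{e,f} N_{ef}\overline{h_e(\zeta)}h'_f(\zeta')$, applying $\wedge$ in each of the
variables $\zeta,\zeta'$. The result is
\begin{multline}
\label{eqn:paired}
 \Re\sum_{k,e,f}N_{ef}\Bigl[(\bar h_k\wedge\bar h_e)(h'_k\wedge h'_f)
 +(h_k\wedge\bar h_e)(\bar h'_k\wedge h'_f)\\
 +\overline{\Phi_{ke}}\,\Phi'_{kf}+\Psi_{ke}\overline{\Psi'_{kf}}\Bigr]=0 .
\end{multline}
We have $\overline{N_{k-l,k-l'}}=-N_{k+l,k+l'}$. Conjugating the last term and
using \eqref{eqn:reflect}, we see that the last two terms of \eqref{eqn:paired} cancel.

Now write $h_e=h_+\om^e+h_-\om^{-e}$, and put $\alpha=h_-\wedge h_+$ and
$\gamma=h_-\wedge\bar h_+$. Take $N_{ef}=\qi\om^{\pm(e-f)}$. What remains of
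\eqref{eqn:paired} is
\[
 \Im\sum_{\sigma\in\{+,-\}}\Bigl[(\bar h_\sigma\wedge\bar h_\pm)(h'_\sigma\wedge h'_\pm)
 +(h_\sigma\wedge\bar h_\pm)(\bar h'_\sigma\wedge h'_\pm)\Bigr]=0 .
\]
The term in which $\sigma$ is the chosen sign is real. The two choices of sign
therefore give $\Im(\bar\alpha\alpha'+\gamma\bar\gamma')=0$ and
$\Im(\bar\alpha\alpha'+\bar\gamma\gamma')=0$. Hence $\bar\alpha\alpha'$ and
$\bar\gamma\gamma'$ are both real.

It remains to identify $\alpha$ and $\gamma$. First,
$-2\qi\Delta_{12}=h_1\wedge h_2=(\om-\bar\om)\alpha$. Secondly, with $x=x^{12}$,
\[
 h_e\wedge\bar h_e=2\qi(|s_e|^2-|t_e|^2)=2\qi(1-x_{e+1}-x_{e+2}),
\]
while $h_e\wedge\bar h_e-2\qi\Im(\om^e\gamma)$ is independent of $e$. So
$x_e-\Im(\om^e\gamma)$ is independent of $e$. The same relations hold with primes,
and the lemma follows.
\end{proof}

\section{Sets of Four Frames: Proofs}
\label{sec:four}

\subsection{A cubic curve}
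\label{sec:cubic}

Let $r$ be a triple of three \emph{distinct} real numbers. We call a triple
\emph{affine} if it is a complex linear combination of $r$ and $\one$. Put
$\delta_e=r_{e+1}-r_{e+2}$. Then $\sum\delta_ey_e=0$ for every affine $y$.
Consider the smooth complex projective curve
\[
 E:\qquad\delta_1u_1^3+\delta_2u_2^3+\delta_3u_3^3=0 .
\]
We denote points of $E$ by capital letters, and their homogeneous coordinates by
the corresponding small letters.

The flexes of $E$ form three sets $K_1,K_2,K_3$, where $K_e$ lies on the line
$u_e=0$. We take the real point of $K_1$ as origin for the group law. The flexes
are then the points killed by $3$, the set $K=K_1$ is a subgroup, and $K_2=G+K$ and
$K_3=-G+K$ for a flex $G$. The map $\diag(\om,\om^2,1)$ has no fixed point on $E$ and
preserves $K$, so it is translation by a generator of $K$. The map
$\eta=\diag(\om,1,1)$ and complex conjugation are group automorphisms, and
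\[
 1+\eta+\eta^2=0,\qquad \overline{\eta U}=\eta^{-1}\bar U,\qquad
 \ker(\eta^{\pm1}-1)=\ker(\eta-\eta^{-1})=K .
\]
The triple $\one$ defines a real point $O$ of $E$. It is not a flex, so $3O\ne0$.

\begin{lemma}
\label{lemma:cubic}
Let $U,V,Y\in E$.
\begin{enumerate}
\item[(a)] If $U+V+Y=0$, then $\sum\delta_eu_ev_ey_e=0$.
\item[(b)] If $\sum\delta_eu_ey_e=0$, then $Y=-\eta^kU-\eta^{-k}O$ for some $k$.
\item[(c)] If $z\ne0$ is perfect and $z\bar z$ is affine, then $z$ defines a point
$Z$ of $E$, and $Z+\bar Z=-O$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $U=V$, the assertion is that $Y$ lies on the tangent at $U$. Otherwise $y$ is
proportional to $(\sum\delta_eu_ev_e^2)\,u-(\sum\delta_eu_e^2v_e)\,v$, and the
assertion follows by substitution.

(b) By (a), applied to $\eta^kU$ and $\eta^{-k}O$, each of the three points
$-\eta^kU-\eta^{-k}O$ lies on the line $\sum\delta_eu_ey_e=0$. For general $U$ they
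are distinct, so they make up the intersection of this line with $E$. By continuity
they do so, with multiplicities, for every $U$.

(c) By Lemma~\ref{lemma:perfect}(a) the triple $z^3$ is affine, so $Z\in E$. Also
$Z\ne O$, since $\one$ is not perfect. If $Z\ne\bar Z$, then $Z,\bar Z,O$ are distinct,
and they are collinear by Lemma~\ref{lemma:perfect}(b). If $Z=\bar Z$, then $z^2$ is a
multiple of $z\bar z$. Hence $\sum\delta_ez_e^2=0$, and $O$ lies on the tangent at $Z$.
\end{proof}

Let $\rho$ be the function $u_3/u_2$ on $E$. Its divisor is $K_3-K_2$, and its fibres
are the orbits of $\eta$.

\begin{lemma}
\label{lemma:phase}
There is a constant $c\ne0$ with the following property. Suppose that $z$ and $w$
both satisfy the hypotheses of Lemma~\ref{lemma:cubic}(c), and that
$\Delta=t_1s_2-t_2s_1$ is non-zero, where $t=t(z)$ and $s=t(\bar w)$. Then
\[
 \Delta/\bar\Delta=c\,\rho(Z-W).
\]
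\end{lemma}

\begin{proof}
For $U\in E$ put $U^*=-O-U$, and define rational functions on $E$ by
\[
 \varphi(U)=\frac{u_2u^*_3}{u_3u^*_1},\qquad \kappa(U)=\frac{u_3u^*_1}{u^*_3u_1}.
\]
Consider the rational function
\[
 R(U,V)=\frac{\kappa(U)}{\kappa(V)}\cdot
 \frac{\varphi(U)-\varphi(V^*)}{\varphi(U^*)-\varphi(V)}
\]
on $E\times E$. After clearing denominators, $R$ becomes the quotient
$\Delta/\bar\Delta$ with $z,\bar z,w,\bar w$ replaced by $u,u^*,v,v^*$. Since
$Z^*=\bar Z$ and $W^*=\bar W$, it follows that $R$ is regular at $(Z,W)$ with value
$\Delta/\bar\Delta$.

The function $\varphi$ has zeros $K_2+K_3^*$ and poles $D=K_3+K_1^*$, and the divisor
of $\kappa$ is $D-D^*$. Translation by an element of $K$ multiplies $u$ and $u^*$ by
mutually inverse powers of $\diag(\om,\om^2,1)$, and so leaves $\varphi$ unchanged.
Thus $\varphi$ is a function of degree $2$ on $E/K$, and the two points of each of
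its fibres have sum $-G-O$. In an obvious notation, the divisor of
$\varphi(U)-\varphi(V^*)$ is therefore
\[
 [\,U+V+O\in K\,]+[\,U-V\in K_3\,]-[\,U\in D\,]-[\,V\in D^*\,],
\]
and that of $\varphi(U^*)-\varphi(V)$ is
\[
 [\,U+V+O\in K\,]+[\,U-V\in K_2\,]-[\,U\in D^*\,]-[\,V\in D\,].
\]
So $R$ has divisor $[\,U-V\in K_3\,]-[\,U-V\in K_2\,]$, which is the divisor of
$\rho(U-V)$.
\end{proof}

We now return to the four frames of Section~\ref{sec:prop}.

\begin{lemma}
\label{lemma:key}
Suppose that $x^{12},x^{13},x^{23}$ are affine, and that $\Delta_{12}$ and
$\Delta_{13}$ are non-zero. Then $x^{23}$ is constant. The same holds after any
permutation of the labels.
\end{lemma}

\begin{proof}
Let $(z,w)$, $(z',w')$ and $(z'',w'')$ belong to the pairs $12$, $13$ and $23$. By
\eqref{eqn:product},
\begin{equation}
\label{eqn:closure}
 z''=\bar zz'+\bar ww',\qquad w''=zw'-wz'.
\end{equation}
The triples $z,w,z',w'$ are non-zero, so they define points of $E$.

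Put $U=Z-W$ and $U'=Z'-W'$. Lemmas~\ref{lemma:prop} and~\ref{lemma:phase} give
$\rho(U)=\rho(U')$, so $U'=\eta^lU$ for some $l$. By Lemma~\ref{lemma:cubic}(c) we have
$\bar U=-U$ and $\bar U'=-U'$, so conjugation gives $U'=\eta^{-l}U$. Hence either
$l\equiv0\pmod 3$ or $U\in K$, and in both cases $U'=U$. We may therefore define
\[
 Y=-(\bar Z+Z')=-(\bar W+W').
\]
This point satisfies $Y+\bar Y=2O$. Applying Lemma~\ref{lemma:cubic}(a) to both
expressions for $Y$, and adding, we obtain $\sum\delta_ez''_ey_e=0$.

Suppose that $x^{23}$ is not constant. Being affine, it has distinct entries, so no
entry of $z''$ vanishes, by Lemma~\ref{lemma:perfect}(c). By
Lemma~\ref{lemma:cubic}(b),
\[
 Y=-\eta^kZ''-\eta^{-k}O\qquad\text{for some }k\in\{0,1,-1\}.
\]
If $k=0$, then $Y=\bar Z''$ and $Y+\bar Y=-O$. This contradicts $3O\ne0$.

If $k=\pm1$, the equation $Y+\bar Y=2O$ becomes
$\eta^kZ''+\eta^{-k}\bar Z''=-O=Z''+\bar Z''$, that is,
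\[
 (\eta^k-1)(Z''-\eta^{-k}\bar Z'')=0 .
\]
Thus $Z''\in\eta^{-k}\bar Z''+K$. In coordinates, $z''_e=c\mu_e\bar z''_e$, where
$|c|=1$ and the $\mu_e$ are cube roots of unity with product $\om^{-k}$. The entries of
$t''=t(z'')$ then satisfy $t''_e=\mu_{e+1}\bar\mu_{e+2}\,\bar t''_e$, and
$\mu_{e+1}\bar\mu_{e+2}$ is a constant multiple of $\om^{ke}$. Summing gives
$\sum\om^{-ke}t''_e=0$. By Lemma~\ref{lemma:perfect}(d), $x^{23}$ is constant after all.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:four}}

\begin{lemma}
\label{lemma:equal}
There are distinct indices $e,f$ such that $x^{mn}_e=x^{mn}_f$ for all three
pairs $mn$.
\end{lemma}

\begin{proof}
Suppose not. Then some $x^{mn}$ is non-constant; call it $r$. By
Lemma~\ref{lemma:prop} the other two are combinations of $r$ and $\one$. So the
entries of $r$ are distinct, and Section~\ref{sec:cubic} applies.

Call the edge $mn$ \emph{flat} if $x^{mn}$ is constant. If $mn$ is not flat, then no
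entry of its triples $z,w$ vanishes, by Lemma~\ref{lemma:perfect}(c). In this case
$\Delta_{mn}$ and $\Delta_{nm}$ are both non-zero. For otherwise $t$ or $\bar t$ would be
proportional to $s$, these triples having sum zero, and taking moduli would show that
$|z_e|/|w_e|$ is constant. There are at most two flat edges, and we consider the
possibilities in turn, with the notation of \eqref{eqn:closure}.

\begin{enumerate}
\item \emph{No edge is flat.} This contradicts Lemma~\ref{lemma:key}.

\item \emph{Only the edge $12$ is flat, and $z,w$ are both non-zero.} By
Lemma~\ref{lemma:perfect}(d), each of $t$ and $s$ is a non-zero multiple of $(\om^e)$ or of
$(\om^{-e})$. By \eqref{eqn:reverse}, one of $\Delta_{12},\Delta_{21}$ is non-zero.
Lemma~\ref{lemma:key}, applied at the vertex $1$ or $2$ respectively, gives a second
flat edge.

\item \emph{Only the edge $12$ is flat, and $z=0$ or $w=0$.} If $w=0$, then $z''=\bar zz'$, so
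$t(z'')_e$ is a non-zero constant times $\om^{\pm e}t(z')_e$. As $z''$ is perfect,
Lemma~\ref{lemma:perfect}(d) shows that the edge $13$ is flat. If $z=0$, the same argument
applies to $z''=\bar ww'$.

\item \emph{The edges $12$ and $13$ are flat.} Then the $|z''_e|$ are distinct. The triples
$p=\bar zz'$ and $p'=\bar ww'$ have constant modulus, so both are non-zero. They
have constant cubes by Lemma~\ref{lemma:perfect}(a). Since $z''=p+p'$, the ratios
$p'_e/p_e$ are distinct, so $p'_e=c\,\om^{\varepsilon e}p_e$ with $c\ne0$ and
$\varepsilon=\pm1$. By Lemma~\ref{lemma:perfect}(d), $t(p)_e=t(p)_3\,\om^{ke}$ for some $k$.
The perfection of $z''$ now gives
\[
 \sum_e\om^{ke}\bigl(1+|c|^2\om^{-\varepsilon}+c\,\om^{\varepsilon(e+1)}
 +\bar c\,\om^{-\varepsilon(e+2)}\bigr)=0 .
\]
According to the value of $k$, the left side is three times one of
$1+|c|^2\om^{-\varepsilon}$, $c\,\om^{\varepsilon}$ and $\bar c\,\om^{\varepsilon}$. None of these is zero.
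\end{enumerate}
Every case leads to a contradiction.
\end{proof}

After a cyclic permutation of the coordinates, the indices in Lemma~\ref{lemma:equal}
are $1$ and $2$.

\begin{lemma}
\label{lemma:agree}
By a triality and substitutions \eqref{eqn:gauge} we can arrange that
$a^n_1=a^n_2$ for $n=1,2,3$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemma:perfect}(a), on every edge we have
\begin{equation}
\label{eqn:cubes}
 z_1^3=z_2^3,\qquad w_1^3=w_2^3 .
\end{equation}
Make $a^1=\one$ by a triality. The substitutions \eqref{eqn:gauge} allow us to multiply
$a^n$ on the right by $\qj$, and also to multiply $a^n_2$ on the right by $\om$ while
fixing $a^n_1$. So we may suppose that
\begin{align*}
 a^2_1&=\xi+\qj\upsilon,& a^2_2&=\xi+\qj\upsilon\om^{l},\\
 a^3_1&=\xi'+\qj\upsilon',& a^3_2&=\xi'+\qj\upsilon'\om^{m},
\end{align*}
with $\xi,\xi'\ne0$. Conjugating the second entry of every $a^n$ by $\om$ is also
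allowed, and this changes $l$ and $m$ by the same non-zero amount modulo $3$. The lemma follows if
$\upsilon\upsilon'=0$ or $l\equiv m$.

Otherwise we may take $l=0$ and $m=\pm1$. Put $p=\bar\xi\xi'$,
$p'=\bar\upsilon\upsilon'$, $q=\xi\upsilon'$ and $q'=\upsilon\xi'$, all of which are non-zero. For the edge
$23$, the equations \eqref{eqn:cubes} read
\[
 (p+p')^3=(p+\om^mp')^3,\qquad(q-q')^3=(\om^mq-q')^3 .
\]
Expanding gives $p'=\om^mp$ and $q'=-\om^{-m}q$. But $\bar qq'=p\bar p'$ by definition, so
$-|q|^2=|p|^2$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
By Lemma~\ref{lemma:agree} we may take $a^n=(a_n,a_n,c_n)$. The conditions of
Lemma~\ref{lemma:pair} for the edge $mn$ are then
\begin{equation}
\label{eqn:real}
 |z_1|^2+2\Re(z_1\bar z_3)=0,\qquad|w_1|^2+2\Re(w_1\bar w_3)=0 .
\end{equation}
Their sum says that the unit quaternions $a_m\bar c_m$ and $a_n\bar c_n$ have inner
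product $-\frac12$. So the three quaternions $a_n\bar c_n$ form an equilateral triangle
centred at $0$. The trialities $(\lambda,\lambda,\mu)$ act on them as the group
$\operatorname{SO}(4)$, and we can arrange that $c_n=\om^na_n$.

Suppose now that $c_n=\om^na_n$, so that the two equations \eqref{eqn:real} are
equivalent. Write $a_n=\alpha_n+\qj\beta_n$, $A=\bar\alpha_m\alpha_n$,
$B=\bar\beta_m\beta_n$ and $d=n-m$. Then $z_1=A+B$ and $z_3=\om^dA+\om^{-d}B$, whence
\[
 |z_1|^2+2\Re(z_1\bar z_3)=2\Re\bigl((1+2\om^d)A\bar B\bigr)
 =\pm2\sqrt3\,\Im\bigl(\bar\alpha_m\beta_m\,\alpha_n\bar\beta_n\bigr).
\]
Thus the frames are unbiased exactly when the three numbers $\bar\alpha_n\beta_n$ lie on
a real line through $0$. In particular the bases \eqref{eqn:family} are unbiased.
Conversely, a triality $(\lambda,\lambda,\lambda)$ with $\lambda\in\mc$ turns this line into
the real axis, and the first substitution in \eqref{eqn:gauge} then makes $\alpha_n$ and
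$\beta_n$ real. This gives \eqref{eqn:family}.
\end{proof}

\section{Sets of Five Frames: Proofs}
\label{sec:five}

\begin{lemma}
\label{lemma:tetra}
Given four mutually unbiased frames in $H_3(\mh)$, there are points
$P_0,P_1,P_2,P_3$, one in each frame, and a point $Q$ orthogonal to all four, such that
\[
 Q=1-\tfrac12(P_0+P_1+P_2+P_3).
\]
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:four} we may work with the bases \eqref{eqn:family}. The vector
$(0,0,1)^T$ and the three vectors with $k=0$ are orthogonal to $(1,-1,0)^T$. Let
$P_0,\dots,P_3$ and $Q$ be the corresponding points. The squared norm of
$\sum P_n-2(1-Q)$ is $(4+12\cdot\frac13)-16+8=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:max}]
Four unbiased bases exist by Theorem~\ref{thm:four}. Suppose that $F_0,\dots,F_4$ are
mutually unbiased frames. We may take $F_0$ diagonal and $F_1=F(\one)$. Apply
Lemma~\ref{lemma:tetra} to $F_0,F_1,F_2,F_3$ and to $F_0,F_1,F_2,F_4$, obtaining
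\[
 Q=1-\tfrac12(P_0+P_1+P_2+P_3),\qquad Q'=1-\tfrac12(P'_0+P'_1+P'_2+P'_4).
\]
Let $k$ be the number of $n\in\{0,1,2\}$ for which $P_n=P'_n$. Of the sixteen products
$\langle P_m,P'_n\rangle$, thirteen involve different frames and equal $\frac13$. The
other three have sum $k$. Hence
\[
 \langle Q,Q'\rangle=3-2-2+\tfrac14\bigl(\tfrac{13}3+k\bigr)=\frac{1+3k}{12}
 \in\bigl\{\tfrac1{12},\tfrac13,\tfrac7{12},\tfrac56\bigr\}.
\]

On the other hand, each of $Q,Q'$ is orthogonal to a point of $F_0$ and to a point of
$F(\one)$. So each is given by a vector with one entry $0$ and the other two entries
$1/\sqrt2$ and $-\om^l/\sqrt2$, for some $l$. For two such vectors $u,v$ the number
$|u^\dag v|^2$ is $1$ or $\frac14$. Neither value occurs in the list above, so five mutually
unbiased frames cannot exist.
\end{proof}

\end{document}
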